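\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate,tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[A short proof of the Catalan matroid decomposition]
{A short proof of the Catalan matroid decomposition of certain positroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $w \in S_n$, the transversals of the intervals $[w(i), n+i]$ are the bases
of a positroid. Pawlowski partitioned these bases into pieces built from Catalan
matroids, one for each $123$-avoiding permutation above $w$ in Bruhat order. We
derive his theorem directly from Hall's marriage theorem. An $n$-subset of
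$[2n]$, read from the middle outward, is a lattice path, and two subsets lie in
the same piece exactly when their paths agree below the axis. Letting the
endpoints of the path rise gives his formula for the Tutte polynomial as well.
\end{abstract}

\maketitle

\section{Introduction}

Write $[a,b]$ for the set of integers from $a$ to $b$, and $[n] = [1,n]$. For
$w \in S_n$, let $\cP_w$ be the family of \emph{transversals} of the intervals
$[w(i), n+i]$, that is, of $n$-element sets $\{x_1, \ldots, x_n\}$ with
$w(i) \leq x_i \leq n+i$ for all $i$. These are the bases of the matroid of a
generic $n \times 2n$ matrix whose rows are supported on the intervals. When
$w = 231$, for instance, the matrix is
\begin{equation*}
\begin{bmatrix}
0 & * & * & * & 0 & 0\\
0 & 0 & * & * & * & 0\\
* & * & * & * & * & *
\end{bmatrix}.
\end{equation*}

These matroids are positroids, and Pawlowski \cite{pawlowski} determined their
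size and structure. Let $A(v) = \{i : v(i) = n+1-i\}$ be the set of
\emph{anti-fixed points} of $v \in S_n$, and call the maximal intervals in a set
of integers its \emph{runs}. Say that $v$ \emph{avoids $123$} if there are no
$i<j<k$ with $v(i)<v(j)<v(k)$. Permutations are compared in strong Bruhat order,
and $C_m$ denotes the $m$th Catalan number.

\begin{thm}[{\cite[Theorem 1.1]{pawlowski}}] \label{thm:count}
For every $w \in S_n$,
\begin{equation*}
\#\cP_w = \sum_{\substack{v \geq w \\ v \text{ avoids } 123}} \
\prod_{K \text{ a run of } A(v)} C_{\#K+1}.
\end{equation*}
\end{thm}

Behind this formula is a decomposition of $\cP_w$. Ardila's \emph{Catalan
matroid} $\cC_m$ has as its bases the sets of upstep positions of the Dyck paths
of length $2m$ \cite{ardila}. As in \cite{pawlowski}, we disregard its coloop
$1$ and its loop $2m$ when speaking of isomorphism.

\begin{thm}[{\cite[Theorem 1.2]{pawlowski}}] \label{thm:main}
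The $n$-subsets of $[2n]$ can be partitioned into families $\cQ_v$, one for each
$123$-avoiding $v \in S_n$, with the following properties.
\begin{itemize}
\item For every $w \in S_n$, the family $\cP_w$ is the union of the $\cQ_v$ with
$v \geq w$.
\item Up to isomorphism, $\cQ_v$ is the direct sum of a matroid with a single
basis and the matroids $\cC_{\#K+1}$, where $K$ ranges over the runs of $A(v)$.
\end{itemize}
\end{thm}

The only earlier proof known to me is the original one. It identifies $\cP_w$
with the positroid of an affine permutation by comparing two subvarieties of a
Grassmannian, applies Oh's description of positroids \cite{oh}, and computes a
meet in a Bruhat order on injective words. It then proves one containment for
each $\cQ_v$, and obtains the other from a separate count using Krattenthaler's
bijection \cite{krattenthaler}.

The proof given here quotes only Hall's theorem and the description of Bruhat
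order by rank functions. We attach to each $n$-set $I$ a function $\rho_I$ of
two variables. Hall's theorem says that $I \in \cP_w$ exactly when $\rho_I$
dominates the rank function of $w$. A short calculation shows that $\rho_I$ is
itself the rank function of a $123$-avoiding permutation. So the $\cQ_v$ are the
fibers of $I \mapsto \rho_I$, and these can be read off from a lattice path.

Several ingredients have antecedents. The plan of finding the largest $v$ with
$I \in \cP_v$ is Pawlowski's, and the truncation in the definition of $\rho_I$
plays the role of his meet with the longest permutation. Our flattening of paths
is a variant of the standardization that he uses for counting
\cite[\S 2]{pawlowski}. The link between rank conditions on intervals and
transversals of intervals is known; see \cite[\S 2]{knutson}. Finally, the
correspondence in Lemmas~\ref{lem:path-to-perm} and~\ref{lem:perm-to-path} is,
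up to reflections, the Foata--Zeilberger bijection between $321$-avoiding
permutations and bicolored Motzkin paths, described in
\cite[\S 5]{rubey-stump} following Elizalde. We prove everything we use about
these constructions.

Section~\ref{sec:paths} defines $\rho_I$ and finds its fibers.
Section~\ref{sec:structure} proves Theorems~\ref{thm:count} and~\ref{thm:main}
in their explicit form, Theorem~\ref{thm:structure}. Section~\ref{sec:tutte},
which is not needed for these results, obtains the Tutte polynomial of $\cP_w$
from the same lemmas.

\section{Flattening lattice paths}
\label{sec:paths}

For $0 \leq a, b \leq n$, the \emph{window} $W(a,b) = [n+1-b, n+a]$ consists of
the $a$ elements just right of the middle of $[2n]$ and the $b$ elements just
left of it. Put $Z(j) = \{n+1-j, n+j\}$ for $j \in [n]$, and
$Z(K) = \bigcup_{j \in K} Z(j)$ for $K \subseteq [n]$, so that
$W(j,j) = Z([j])$. For an $n$-subset $I$ of $[2n]$, define
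\begin{gather*}
f_I(a,b) = \#(I \cap W(a,b)), \qquad h_I(j) = f_I(j,j) - j,\\
\rho_I(a,b) = \min(a,\, b,\, f_I(a,b)).
\end{gather*}
We have $h_I(0) = h_I(n) = 0$ and
$h_I(j) - h_I(j-1) = \#(I \cap Z(j)) - 1 \in \{-1,0,1\}$. We therefore regard
$I$ as a lattice path with heights $h_I$, and call the set $I \cap Z(j)$ its
\emph{step $j$}. Note that there are two kinds of level step.

\begin{defn}
Step $j$ of $I$ is \emph{high} if $h_I(j-1)$ and $h_I(j)$ are both nonnegative,
and \emph{low} otherwise. Let $H(I) \subseteq [n]$ be the set of indices of the
high steps. Write $I \sim J$ if $\min(h_I,0) = \min(h_J,0)$, so that
$H(I) = H(J)$, and moreover $I \cap Z(j) = J \cap Z(j)$ for all $j \notin H(I)$.
\end{defn}

The \emph{flattening} $I^\flat$ is obtained from $I$ by replacing each high step
$I \cap Z(j)$ with the level step $\{n+j\}$. The function $\min(h_I,0)$ vanishes
at both ends of a high step and equals $h_I$ at both ends of a low step. Hence
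$I^\flat$ is an $n$-set with
\begin{equation} \label{eq:flat}
h_{I^\flat} = \min(h_I, 0) \qquad \text{and} \qquad I^\flat \sim I.
\end{equation}

\begin{ex} \label{ex:path}
Let $n = 7$ and $I = \{1,2,4,7,8,12,13\}$. The steps of $I$ are $\{7,8\}$,
$\emptyset$, $\emptyset$, $\{4\}$, $\{12\}$, $\{2,13\}$, $\{1\}$. Thus
$H(I) = \{1,2,7\}$ and $I^\flat = \{2,4,8,9,12,13,14\}$. Here are $I$ and
$I^\flat$, with the high steps in bold.
\begin{center}
\begin{tikzpicture}[scale=.5]
\draw[dotted] (0,0) -- (7,0);
\draw[ultra thick] (0,0) -- (1,1) -- (2,0) (6,0) -- (7,0);
\draw (2,0) -- (3,-1) -- (5,-1) -- (6,0);
\foreach \x/\y in {0/0,1/1,2/0,3/-1,4/-1,5/-1,6/0,7/0}
  \fill (\x,\y) circle (4pt);
\node at (8.5,0) {$\leadsto$};
\begin{scope}[xshift=10cm]
\draw[dotted] (0,0) -- (7,0);
\draw[ultra thick] (0,0) -- (2,0) (6,0) -- (7,0);
\draw (2,0) -- (3,-1) -- (5,-1) -- (6,0);
\foreach \x/\y in {0/0,1/0,2/0,3/-1,4/-1,5/-1,6/0,7/0}
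  \fill (\x,\y) circle (4pt);
\end{scope}
\end{tikzpicture}
\end{center}
\end{ex}

For an interval $K = [p+1,q] \subseteq [n]$, let $\cP_{K,n}$ be the family of
sets $B \subseteq Z(K)$ whose steps $B \cap Z(j)$, $j \in K$, form a nonnegative
path from height $0$ to height $0$. That is,
$\#(B \cap Z([p+1,j])) \geq j-p$ for $j \in K$, with equality when $j = q$.

This is a copy of $\cC_{\#K+1}$. Indeed, list $Z(K)$ pair by pair, from $Z(p+1)$
to $Z(q)$. Given $B \subseteq Z(K)$, record an upstep for each member of $B$ and
a downstep for each nonmember, then add an initial upstep and a final downstep.
If $B$ has height $h$ after $i$ steps, the new path has height $2h+1$ after
$2i+1$ steps. The new path can first become negative only after an odd number of
steps, so it is a Dyck path exactly when $B \in \cP_{K,n}$. Every Dyck path of
length $2\#K+2$ arises in this way from a unique $B$.

For families on disjoint ground sets, the direct sum
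$\mathcal{F} \oplus \mathcal{G}$ consists of the sets $F \cup G$ with
$F \in \mathcal{F}$ and $G \in \mathcal{G}$.

\begin{lem} \label{lem:class}
The equivalence class of $I$ is
\begin{equation*}
\bigoplus_{K \text{ a run of } H(I)} \cP_{K,n} \ \oplus\
\{I \setminus Z(H(I))\}.
\end{equation*}
\end{lem}

\begin{proof}
Suppose $J \sim I$, so that $J$ agrees with $I$ outside $Z(H(I))$, and let
$K = [p+1,q]$ be a run of $H(I)$. Either $p = 0$ or $h_J(p-1) < 0 \leq h_J(p)$,
so $h_J(p) = 0$. Likewise $h_J(q) = 0$, and so $J \cap Z(K) \in \cP_{K,n}$.
Conversely, substituting a member of $\cP_{K,n}$ for $I \cap Z(K)$ exchanges one
nonnegative segment of the path for another with the same endpoints, which does
not change the class.
\end{proof}

\begin{lem} \label{lem:fiber}
We have $\rho_I = \rho_J$ if and only if $I \sim J$.
\end{lem}

\begin{proof}
Suppose $I \sim J$, and take $a \leq b$; the case $a \geq b$ is symmetric. If
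$h_I(j) \geq 0$ for some $j \in [a,b]$, then
\begin{equation*}
f_I(a,b) \geq f_I(a,j) \geq f_I(j,j) - (j-a) \geq a.
\end{equation*}
The same holds for $J$, so $\rho_I(a,b) = a = \rho_J(a,b)$. Otherwise
$h_I = h_J < 0$ on $[a,b]$. Then $f_I(a,a) = f_J(a,a)$, and $I$ and $J$ agree on
$Z([a+1,b])$, which contains $W(a,b) \setminus W(a,a)$. Hence
$f_I(a,b) = f_J(a,b)$.

Conversely, $\rho_I$ determines $\min(h_I(j),0) = \rho_I(j,j) - j$, and we must
show that it determines each low step. If step $i$ is low, then $f_I(j,j) < j$
for some $j \in \{i-1,i\}$. For either value of $j$, it follows that
$f_I \leq i-1$ at the points $(i,j)$, $(i-1,j)$, $(j,i)$, $(j,i-1)$, so
$\rho_I = f_I$ there. Therefore $\rho_I(i,j) - \rho_I(i-1,j)$ records whether
$n+i \in I$, and $\rho_I(j,i) - \rho_I(j,i-1)$ records whether $n+1-i \in I$.
\end{proof}

\section{The decomposition of $\cP_w$}
\label{sec:structure}

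A position $j$ is a \emph{left-to-right minimum} of $v$ if no entry to its left
is smaller than $v(j)$, and a \emph{right-to-left maximum} if no entry to its
right is larger. Let $L(v)$ be the set of positions with only the first
property, and $R(v)$ the set with only the second. The explicit form of
Theorem~\ref{thm:main} is as follows.

\begin{thm}[{\cite[Theorem 3.3]{pawlowski}}] \label{thm:structure}
For $v \in S_n$, put $\cQ_v = \cP_v \setminus \bigcup_{u > v} \cP_u$.
\begin{enumerate}[(a)]
\item $\cP_v \subseteq \cP_w$ whenever $v \geq w$.
\item Each $n$-subset of $[2n]$ lies in exactly one $\cQ_v$.
\item $\cQ_v$ is empty unless $v$ avoids $123$.
\item For $v$ avoiding $123$,
\begin{equation*}
\cQ_v = \bigoplus_{K \text{ a run of } A(v)} \cP_{K,n} \ \oplus\
\{v(L(v))\} \oplus \{n + R(v)\}.
\end{equation*}
\end{enumerate}
\end{thm}

We use two classical facts. Hall's theorem \cite{hall} says that finite sets
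$E_1, \ldots, E_n$ have distinct representatives if and only if, for every $k$,
any $k$ of them have at least $k$ elements in their union. Next, the \emph{rank
function} of $w \in S_n$ is
\begin{equation*}
r_w(a,b) = \#\{i \leq a : w(i) \geq n+1-b\} \qquad (0 \leq a,b \leq n).
\end{equation*}
It determines $w$, and $w \leq v$ if and only if $r_w \leq r_v$ pointwise
\cite[Theorem 2.1.5]{bjorner-brenti}.

\begin{lem} \label{lem:hall}
An $n$-subset $I$ of $[2n]$ lies in $\cP_w$ if and only if $r_w \leq \rho_I$.
\end{lem}

\begin{proof}
Since $r_w(a,b) \leq \min(a,b)$, the condition is equivalent to $r_w \leq f_I$.
Now $r_w(a,b)$ counts the intervals $[w(i),n+i]$ contained in $W(a,b)$, so every
transversal $I$ satisfies $r_w \leq f_I$. Conversely, suppose $r_w \leq f_I$.
The union of any $k \geq 1$ of the intervals is a window $W(a,b)$, because they
all contain $n$ and $n+1$. It contains $f_I(a,b) \geq r_w(a,b) \geq k$ elements
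of $I$. By Hall's theorem, the intervals have distinct representatives in $I$.
\end{proof}

Given an $n$-subset $I$ of $[2n]$, write $I = X \cup (n+Y)$ with
$X, Y \subseteq [n]$. Since $\#X + \#Y = n$, there is a unique $u_I \in S_n$
that maps $[n] \setminus Y$ onto $X$ and $Y$ onto $[n] \setminus X$, both
decreasingly. As a union of two decreasing subsequences, $u_I$ avoids $123$.

\begin{lem} \label{lem:path-to-perm}
If $h_I \leq 0$, then $\rho_I = r_{u_I}$.
\end{lem}

\begin{proof}
Let $\alpha = \#(Y \cap [a])$ and $\beta = \#(X \cap [n+1-b,n])$, so that
$f_I(a,b) = \alpha + \beta$. A decreasing bijection pairs its $k$th smallest
position with its $k$th largest value. Counting the two subsequences separately
therefore gives
\begin{align*}
r_{u_I}(a,b) &= \min(a-\alpha,\, \beta) + \min(\alpha,\, b-\beta)\\
&= \min(a,\ b,\ \alpha+\beta,\ a+b-\alpha-\beta).
\end{align*}
The fourth term may be dropped, since with $m = \min(a,b)$ it equals
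\begin{equation*}
\#(W(a,b) \setminus I) \geq \#(W(m,m) \setminus I) = m - h_I(m) \geq m. \qedhere
\end{equation*}
\end{proof}

\begin{lem} \label{lem:perm-to-path}
If $v$ avoids $123$, then $I = v(L(v)) \cup (n + R(v)) \cup (n + A(v))$ is an
$n$-set with $\rho_I = r_v$, $H(I) = A(v)$, and
$I \setminus Z(A(v)) = v(L(v)) \cup (n+R(v))$.
\end{lem}

\begin{proof}
Suppose $v(j)$ has $\lambda$ smaller entries to its left and $\mu$ larger
entries to its right. Counting all the larger entries gives
$n - v(j) = (j-1-\lambda) + \mu$, or
\begin{equation} \label{eq:entry}
v(j) = n+1-j+\lambda-\mu.
\end{equation}
As $v$ avoids $123$, we have $\lambda\mu = 0$, so $j \in A(v)$ if and only if
$\lambda = \mu = 0$. Thus $L(v)$, $R(v)$, $A(v)$ partition $[n]$. This gives
$\#I = n$, and also the last assertion, because
$Z(A(v)) = v(A(v)) \cup (n+A(v))$.

Each $i \in [n]$ contributes one element to $I$. It is $n+i$ if $i \notin L(v)$,
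and otherwise it is $v(i)$, which is less than $n+1-i$ by \eqref{eq:entry}.
Either way it lies outside $W(j,j)$ when $i > j$, so $h_I \leq 0$. Also
$v = u_I$, since $v$ decreases along its left-to-right minima and along its
right-to-left maxima. Lemma~\ref{lem:path-to-perm} now gives $\rho_I = r_v$.

Consequently $h_I(j) \geq 0$ if and only if $r_v(j,j) = j$, that is,
$v([j]) = [n+1-j,n]$. This holds for both $j-1$ and $j$ exactly when $j$ is an
anti-fixed point and a left-to-right minimum. Every anti-fixed point has
$\lambda = 0$, so $H(I) = A(v)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:structure}, \ref{thm:main}
and~\ref{thm:count}]
Let $I$ be any $n$-subset of $[2n]$, and let $u$ be the $123$-avoiding
permutation $u_{I^\flat}$. By \eqref{eq:flat} and Lemmas~\ref{lem:fiber}
and~\ref{lem:path-to-perm}, we have $\rho_I = \rho_{I^\flat} = r_u$.
Lemma~\ref{lem:hall} then says that
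\begin{equation} \label{eq:membership}
I \in \cP_w \iff w \leq u.
\end{equation}
This proves (a). It also shows that $I \in \cQ_v$ if and only if $v = u$, which
proves (b) and (c) and gives $\cQ_v = \{I : \rho_I = r_v\}$. If $v$ avoids
$123$, then by Lemma~\ref{lem:fiber} this family is the equivalence class of the
set in Lemma~\ref{lem:perm-to-path}, and Lemma~\ref{lem:class} yields (d).

Finally, \eqref{eq:membership} now reads $\cP_w = \bigsqcup_{v \geq w} \cQ_v$.
Since $\cP_{K,n}$ is a copy of $\cC_{\#K+1}$, Theorem~\ref{thm:main} follows,
and taking cardinalities gives Theorem~\ref{thm:count}.
\end{proof}

\begin{ex}
In Example~\ref{ex:path}, the set $I^\flat$ has $X = \{2,4\}$ and
$Y = \{1,2,5,6,7\}$, so $u = 7642531$. Here $A(u) = \{1,2,7\}$, and $I$ is one
of the $C_3C_2 = 10$ members of
$\cQ_u = \cP_{[1,2],7} \oplus \cP_{[7,7],7} \oplus \{\{2,4,12,13\}\}$.
\end{ex}

\section{The Tutte polynomial from raised paths}
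\label{sec:tutte}

The rank of $I \subseteq [2n]$ in $\cP_w$, written $\rank_w(I)$, is the largest
number of the intervals $[w(i),n+i]$ that have distinct representatives in $I$.
With $s = x-1$ and $t = y-1$, the Tutte polynomial of $\cP_w$ is
\begin{equation*}
T_w(x,y) = \sum_{I \subseteq [2n]} s^{\,n - \rank_w(I)}\, t^{\,\#I - \rank_w(I)}.
\end{equation*}
Write $T_n$ for $T_{w_0}$, where $w_0 = n \cdots 21$. For $v$ avoiding $123$,
let
\begin{equation*}
U_v = \prod_{K \text{ a run of } A(v)} T_{\#K}(x_K, y_K),
\end{equation*}
where $x_K = x$ if $1 \in K$ and $x_K = 1$ otherwise, while $y_K = y$ if
$n \in K$ and $y_K = 1$ otherwise. In particular $U_{w_0} = T_n(x,y)$.

\begin{thm}[{\cite[Theorem 4.2]{pawlowski}}] \label{thm:tutte}
For every $w \in S_n$,
\begin{equation*}
T_w(x,y) = U_{w_0} + (1 - st)
\sum_{\substack{w \leq v < w_0 \\ v \text{ avoids } 123}} U_v.
\end{equation*}
\end{thm}

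\begin{defn}
A \emph{raised path} is a pair $\pi = (I,d)$, where $I \subseteq [2n]$ and $d$
is an integer such that both $d$ and $e = d + \#I - n$ are nonnegative. Its
\emph{weight} is $s^d t^e$. Put $f_\pi(a,b) = d + \#(I \cap W(a,b))$, and define
$h_\pi$, $\rho_\pi$, high and low steps, and $\sim$ from $f_\pi$ and $I$ as in
Section~\ref{sec:paths}.
\end{defn}

Thus $\pi$ runs from height $d$ to height $e$, and the $n$-sets are the raised
paths with $d = e = 0$. Lemma~\ref{lem:fiber} holds for raised paths, since its
proof uses only the definitions of $h$ and $\rho$ and the fact that adding an
element to a window raises $f$ by $1$ or $0$ according as the element is in $I$
or not. Flattening the high steps of $\pi$ and resetting $d$ to $0$ produces an
equivalent $n$-set with heights $\min(h_\pi,0)$. So by
Lemma~\ref{lem:path-to-perm}, we again have $\rho_\pi = r_v$ for a unique
$123$-avoiding $v$.

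\begin{proof}[Proof of Theorem~\ref{thm:tutte}]
Adjoin the same $d$ new elements to $I$, to every interval, and to every window.
The proof of Lemma~\ref{lem:hall} then shows that $\rank_w(I) \geq n-d$ if and
only if $r_w \leq \rho_{(I,d)}$. Summing over $I$ and over all
$d \geq n - \rank_w(I)$ gives the identity of formal power series
\begin{equation} \label{eq:series}
\frac{T_w(x,y)}{1-st} = \sum_{\pi \,:\, r_w \leq \rho_\pi} s^d t^e
= \sum_{\substack{v \geq w \\ v \text{ avoids } 123}} G_v,
\end{equation}
where $G_v$ is the total weight of the raised paths with $\rho_\pi = r_v$.

Take $w = w_0$ first. Then \eqref{eq:series} says that
$G_{w_0} = U_{w_0}/(1-st)$. Since $r_{w_0}(a,b) = \min(a,b)$ and $f_\pi$ is
weakly increasing in each variable, the condition $r_{w_0} \leq \rho_\pi$ means
$h_\pi \geq 0$. So for every $k$, the series $T_k(x,y)/(1-st)$ is the total
weight of the nonnegative raised paths with $k$ steps. Setting $x = 1$ selects
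those that start at height $0$, setting $y = 1$ selects those that end at height
$0$, and either substitution removes the denominator.

Now let $v \neq w_0$ avoid $123$. The raised paths counted by $G_v$ are those
equivalent to the set in Lemma~\ref{lem:perm-to-path}. As in
Lemma~\ref{lem:class}, they arise by keeping its low steps and independently
choosing a nonnegative segment on each run $K$ of $A(v)$. The segment must start
at height $0$ unless $1 \in K$, and must end at height $0$ unless $n \in K$. No
run contains both $1$ and $n$. Moreover $d = 0$ if step $1$ is low, and $e = 0$
if step $n$ is low. Hence $G_v = U_v$ by the previous paragraph, and multiplying
\eqref{eq:series} by $1-st$ completes the proof.
\end{proof}

\end{document}
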